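\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TZ}{\widetilde{Z}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
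\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Minimal instantons and double quadrics]{Minimal instantons on quartic double solids and Artin--Mumford double quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a minimal instanton on a smooth quartic double solid produces a Fano threefold of index $1$ with a Brauer class, and that the derived categories of the two threefolds have equivalent nontrivial components. Every smooth quartic double solid is related in this way to a five-dimensional family of $20$-nodal Artin--Mumford double quadrics, and every such double quadric occurs. Related threefolds have the same intermediate Jacobian but are never stably birational.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth Fano threefold of Picard number $1$, index $2$ and degree $d$. Its derived category has a semiorthogonal decomposition
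$$
\D^b(Y)=\langle \CB_Y,\CO_Y,\CO_Y(1)\rangle .
$$
Kuznetsov conjectured in \cite{K09} that for general $Y$ the category $\CB_Y$ is also the nontrivial component of a Fano threefold of index $1$ and degree $4d+2$. This is true for $d=3,4,5$. For a cubic threefold the partner is constructed from a \emph{minimal instanton}, that is, an instanton bundle of charge $2$, see \cite{K03}. This led him to ask in \cite[\S 6.4]{K12} about the geometry of minimal instantons in other degrees.

For $d=2$, when $Y$ is a quartic double solid, the conjecture is false. Zhang \cite{Z} and Bayer and Perry \cite{BP} proved that $\CB_Y$ is never equivalent to the nontrivial component of a smooth Fano threefold of index $1$ and degree $10$. The two categories are only deformation equivalent \cite{BP}. Kuznetsov and Shinder \cite{KS} explained this by a degeneration of the threefold of degree $10$ to a nonfactorial $1$-nodal threefold birational to $Y$.

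In this paper we show that minimal instantons do give partners of index $1$ for quartic double solids. The partners have degree $4$ rather than $10$, and they carry a Brauer class.

\begin{definition}\label{def-am}
Let $Q\subset\PP^4$ be a smooth quadric and $V$ a vector space of dimension $4$. Let $Q\to\PP(S^2V^*)$ be a morphism given by linear forms and transversal to the stratification by rank. The double covering $X\to Q$ branched in the determinant is called an \textsf{Artin--Mumford double quadric}.
\end{definition}

Such an $X$ has $20$ nodes, and we denote their blowup by $\TX$. These threefolds are analogues of the double solids of \cite{AM}. They were studied as examples of stably irrational varieties by Przyjalkowski and Shramov \cite{PS} and by Kuznetsova \cite{Ka}.

\begin{theorem}\label{main}
Let $Y$ be any smooth complex quartic double solid.
\begin{enumerate}
\item Each minimal instanton $E$ on $Y$ determines a family of quadric surfaces over a smooth quadric threefold $Q$. Its discriminant double covering $X\to Q$ is a normal Gorenstein Fano threefold of index $1$ and degree $4$. The even and odd parts $\CC_0,\CC_1$ of its Clifford algebra give a decomposition
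$$
\D^b(Q,\CC_0)=\langle \CA_X,\CC_0,\CC_1\rangle
\qquad\text{with}\qquad
\CA_X\cong\CB_Y .
$$
On the smooth locus of $X$ the algebra $\CC_0$ is a nonsplit Azumaya algebra.
\item If $E$ is general, then $X$ is an Artin--Mumford double quadric. Every Artin--Mumford double quadric arises from some pair $(Y,E)$ with $Y$ smooth.
\item If $X$ is an Artin--Mumford double quadric arising from $Y$, there is an isomorphism of polarized Hodge structures $H^3(\TX,\ZZ)/\tors\cong H^3(Y,\ZZ)$.
\item The Artin--Mumford double quadrics arising from $Y$ form a five-dimensional family in which each birational class occurs only finitely many times. None of them is stably birational to $Y$.
\end{enumerate}
\end{theorem}

Thus the correspondence is surjective onto both families. On the level of categories and Hodge structures it behaves like the correspondence for cubics. Birationally it is quite different: the threefolds of degree $14$ associated with a cubic are all birational to that cubic.

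The idea is as follows. A minimal instanton amounts to an expression $f=q_1^2+\dots+q_5^2$ of the branch quartic as a sum of squares of quadrics. The fivefold
$$
M=\Big\{\sum a_iq_i(x)=0,\quad \sum a_i^2=0\Big\}\subset\PP^3\times\PP^4
$$
is then a quadric surface bundle in two ways. The discriminant coverings are $Y$ and $X$, and we compare them inside $M$.

The link between sums of five squares and rank $2$ Ulrich bundles on double solids is known, see for instance \cite{Va}; we include a proof in the form we need. Our main tool is the theory of quadric fibrations from \cite{K08}. Comparing two decompositions of one variety by mutations is the method of \cite{K10,IK}. The equivalence in (1) has the shape predicted by quadratic homological projective duality \cite{KP} for the double Veronese embedding, although we do not use that theory. The proof of (3) adapts the classical cylinder map argument, cf.~\cite{B}.

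Section~\ref{s-prel} recalls the background. In Section~\ref{s-inst} we describe minimal instantons and construct $X$, and in Section~\ref{s-der} we prove the equivalence. Parts (2)--(4) of Theorem~\ref{main} are proved in Section~\ref{s-am}. Section~\ref{s-further} contains some complements.

\section{Preliminaries}\label{s-prel}

We work over $\C$. Pushforwards, pullbacks and tensor products are derived. We fix a vector space $V$ of dimension $4$ and put $R_k=S^kV^*$.

\subsection{Minimal instantons}

Let $f\in R_4$ define a smooth surface, and let $\pi:Y=\{w^2=f\}\to\PP(V)$ be the double covering, with involution $\tau$. An \textsf{instanton of charge $n$} is a stable bundle $E$ of rank $2$ on $Y$ with $c_1(E)=0$, $c_2(E)=n$ and $H^1(E(-1))=0$. It has $h^1(E)=n-2$, and if $n=2$ then
\begin{equation}\label{van}
H^\bullet(Y,E(t))=0\qquad\text{for } -2\le t\le 0,
\end{equation}
see \cite[\S 3.1]{K12}. Conversely, a bundle of rank $2$ with $c_1=0$ satisfying \eqref{van} has no sections, so it is stable and is a minimal instanton. Minimal instantons exist on every smooth $Y$ by \cite{Fa}.

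\subsection{The quadric threefold}

Let $Q=\{\sum a_i^2=0\}\subset\PP^4$, with hyperplane class $h$. The spinor bundle $\CS$ fits into an exact sequence $0\to\CS\to\CO_Q^4\to\CS(h)\to0$, and $H^\bullet(\CS(th))=0$ for $-2\le t\le0$. By \cite{Kap} there is a full exceptional collection
\begin{equation}\label{dq}
\D^b(Q)=\langle\CO(-h),\CS,\CO,\CO(h)\rangle .
\end{equation}
Applying $\Ext^\bullet(-,\CS)$ to the exact sequence we get
\begin{equation}\label{exts}
\Ext^\bullet(\CS(h),\CS)=\C[-1].
\end{equation}

\subsection{Quadric surface bundles}\label{ss-quad}

A nowhere vanishing morphism $\CO_Q(-h)\to R_2\otimes\CO_Q$ defines a divisor $i:M\hookrightarrow\PP(V)\times Q$ whose projection $r:M\to Q$ is a flat family of quadric surfaces. Let $H$ be the hyperplane class of $\PP(V)$. The even and odd parts of the Clifford algebra are
$$
\CC_0=\CO\oplus\big(\Lambda^2V\otimes\CO(-h)\big)\oplus\CO(-2h),
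\qquad
\CC_1=(V\otimes\CO)\oplus\big(\Lambda^3V\otimes\CO(-h)\big).
$$
Put $\CC_{k+2}=\CC_k(h)$. These are invertible $\CC_0$-bimodules with $\CC_k\otimes_{\CC_0}\CC_l\cong\CC_{k+l}$, see \cite[\S3]{K08}. We write $\D^b(Q,\CC_0)$ for the bounded derived category of coherent right $\CC_0$-modules.

\begin{theorem}[{\cite[Theorem 4.2]{K08}, normalized as in \cite[\S4]{K10}}]\label{quadfib}
There is an equivalence
$$
\Psi:\D^b(Q,\CC_0)\xrightarrow{\ \sim\ }\{G\in\D^b(M)\mid r_*G=r_*(G(-H))=0\}
$$
such that for each $F$ one has a distinguished triangle
\begin{equation}\label{psi}
\CO(-2H)\boxtimes F\to\CO(-H)\boxtimes(F\otimes_{\CC_0}\CC_1)\to i_*\Psi(F).
\end{equation}
\end{theorem}

We also use the following standard facts, see \cite[\S4]{K10} and \cite[\S3]{HVV}. Consider a quadric surface bundle over a smooth base, with fibers of corank at most $1$ and smooth discriminant divisor. Its relative scheme of lines is a smooth $\PP^1$-fibration over the discriminant double covering. The even Clifford algebra is an Azumaya algebra on this covering, and it has the same Brauer class as the $\PP^1$-fibration.

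\subsection{Systems of quadrics}

\begin{lemma}\label{socle}
Let $A$ be a space of quadratic forms in $n$ variables without common zeros in $\PP^{n-1}$. The ideal generated by $A$ contains all forms of degree greater than $n$. If $\dim A>n$, it also contains all forms of degree $n$.
\end{lemma}
\begin{proof}
The quotient by $n$ general elements of $A$ is a Gorenstein algebra with one-dimensional socle in degree $n$. Any further independent element of $A$ is nonzero in this algebra, so its multiples contain the socle.
\end{proof}

\section{Minimal instantons on quartic double solids}\label{s-inst}

\subsection{Sums of five squares}

For $\bq=(q_1,\dots,q_5)\in R_2^{\oplus5}$ and $a\in\C^5$ put
$$
f=\sum q_i^2,\qquad q_a=\sum a_iq_i,\qquad M=\{(x,a)\mid q_a(x)=0\}\subset\PP(V)\times Q .
$$
Let $p:M\to\PP(V)$ and $r:M\to Q$ be the projections. We give $\C^5$ its standard quadratic form. Completing a vector $a\in Q$ to a suitable basis we can write
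\begin{equation}\label{adapted}
f=c_1c_5+c_2^2+c_3^2+c_4^2,\qquad c_1=q_a,\qquad \langle c_1,\dots,c_4\rangle=\{q_b\mid b\in a^\perp\}.
\end{equation}

\begin{lemma}\label{smooth}
The scheme $M$ is a smooth divisor if and only if $f$ defines a smooth surface. In this case the $q_i$ have no common zero, and $q_a\ne0$ for all $a\in Q$.
\end{lemma}
\begin{proof}
The differential of the equation of $M$ vanishes at a point $(x,a)$ if and only if
\begin{equation}\label{singm}
\sum a_i\,dq_i(x)=0\qquad\text{and}\qquad \bq(x)\in\C a .
\end{equation}
These conditions imply $df(x)=0$. Conversely, assume $df(x)=0$. If $\bq(x)\neq0$, then $a=\bq(x)$ lies on $Q$ and satisfies \eqref{singm}. If $\bq(x)=0$, then by Euler's formula \eqref{singm} imposes at most three linear conditions on $a$, so it has a solution on $Q$.

A common zero of the $q_i$ is a singular point of $f$. If $q_a=0$, then by \eqref{adapted} so is a common zero of $c_2,c_3,c_4$.
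\end{proof}

From now on $f$ is smooth unless stated otherwise. A \textsf{Gram matrix} of $f$ is a preimage of $f$ under the multiplication map $S^2R_2\to R_4$. Let $G(f)$ be the variety of Gram matrices of rank at most $5$. Its points are the tensors $\sum q_i\cdot q_i$ with $\sum q_i^2=f$.

Such a tensor determines $\bq$ up to $\mathrm{O}(5)$. Indeed, it is the pullback of the standard form under $\bq:S^2V\to\C^5$. The image of this map is orthogonal to $\{a\mid q_a=0\}$, which has no nonzero isotropic vectors by Lemma~\ref{smooth}. Hence the image is nondegenerate, and Witt's theorem applies.

\begin{proposition}\label{gram}
Isomorphism classes of minimal instantons on $Y$, taken up to $E\mapsto\tau^*E$, are in natural bijection with points of $G(f)$.
\end{proposition}
\begin{proof}
Let $\widehat Q=\{w^2=\sum z_i^2\}\subset\PP^5$, considered as a double covering of $\PP^4$. A tuple $\bq$ identifies $Y$ with $\PP(V)\times_{\PP^4}\widehat Q$ and gives a map $j:Y\to\widehat Q$ with $j^*\CO(1)=\CO_Y(2)$. Let $\CU$ be one of the two spinor bundles on $\widehat Q\cong\Gr(2,4)$; the covering involution exchanges them. Put $E=j^*\CU^*\otimes\CO_Y(-1)$, so that $c_1(E)=0$. Since $H^\bullet(\CU^*(-t))=0$ for $1\le t\le4$, the pushforward of $\CU^*$ to $\PP^4$ is $\CO^4$. By base change $\pi_*(E(1))\cong\CO^4$. Hence \eqref{van} holds and $E$ is a minimal instanton. The pair $\{E,\tau^*E\}$ depends only on the $\mathrm{O}(5)$-orbit of $\bq$.

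Now let $E$ be any minimal instanton. By \eqref{van} we have $\pi_*(E(1))\cong N\otimes\CO$, where $N=H^0(E(1))$ has dimension $4$. In particular $N$ generates $E(1)$. For $s,t\in N$ write
$$
s\wedge t=\varphi(s,t)+\omega(s,t)\,w\ \in\ H^0(\CO_Y(2))=R_2\oplus\C w .
$$
The coefficient of $w$ is the trace map of duality for $\pi$, so the skew form $\omega$ is nondegenerate. Normalize the Pfaffian quadratic form on $\Lambda^2N^*$ by $\Pf(\omega)=1$. As $E$ has rank $2$, we have $\Pf(\varphi+w\omega)=0$ on $Y$. The odd and even parts of this identity in $w$ say that $\varphi$ is orthogonal to $\omega$ and that $f=-\Pf(\varphi)$.

Let $q_i$ be the coordinates of $\varphi$ in a basis of $\omega^\perp$ orthonormal for $-\Pf$. Then $f=\sum q_i^2$. The resulting Gram matrix does not depend on the trivialization of $\det E$, and it is the same for $\tau^*E$. In these coordinates $\widehat Q$ is the Pl\"ucker quadric and $j$ is the classifying map of $N\otimes\CO_Y\to E(1)$. So the two constructions are mutually inverse.
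\end{proof}

Let $\CG(f)$ be the variety of linearly independent tuples $\bq$ with $\sum q_i^2=f$.

\begin{lemma}\label{dim}
The variety $\CG(f)$ is smooth of dimension $15$. The variety $G(f)$ is nonempty of pure dimension $5$, and all but finitely many of its points come from $\CG(f)$.
\end{lemma}
\begin{proof}
At a point of $\CG(f)$ the differential $R_2^{\oplus5}\to R_4$ of the map $\bq\mapsto\sum q_i^2$ is surjective by Lemma~\ref{socle}. So $\CG(f)$ is smooth of dimension $50-35=15$. The group $\mathrm{O}(5)$ acts on it freely, hence Gram matrices of rank $5$ form a variety of dimension $5$.

The rank cannot be less than $4$, because three quadrics have a common zero. If $f$ is a sum of four squares, the four quadrics form a regular sequence. Their only quadratic syzygies are the Koszul ones, which are tangent to the $\mathrm{O}(4)$-orbit. So there are finitely many Gram matrices of rank $4$.

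Finally, all Gram matrices form an affine space of dimension $55-35=20$, and symmetric $10\times10$ matrices of rank at most $5$ have codimension $15$. Thus every component of $G(f)$ has dimension at least $5$. Nonemptiness follows from Proposition~\ref{gram} and \cite{Fa}.
\end{proof}

By a \emph{general} minimal instanton we mean one whose Gram matrix lies in a dense open subset of $G(f)$.

\subsection{The double quadric}

Fix a minimal instanton and a corresponding tuple $\bq$. By Lemma~\ref{smooth} both $p$ and $r$ are flat quadric surface bundles. The fibers of $p$ are hyperplane sections of $Q$, and they are singular exactly over $\{f=0\}$. So the discriminant covering of $p$ is $Y$. Let $X\to Q$ be the discriminant covering of $r$. It is branched in $\Delta=\{\det q_a=0\}$. Denote by $X^\circ\subset X$ the preimage of the locus of corank at most $1$.

\begin{proposition}\label{propx}
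The variety $X$ is a normal Gorenstein Fano threefold of index $1$ with $(-K_X)^3=4$. Its smooth locus is $X^\circ$, and the class of $\CC_0$ in $\Br(X^\circ)$ is nonzero.
\end{proposition}
\begin{proof}
Let $a\in Q$ and let $K=\ker q_a$ have dimension $k\geq1$. The tangent space at $a$ to the scheme of corank $k$ is the kernel of the map
\begin{equation}\label{normal}
a^\perp/a\to S^2K^*,\qquad b\mapsto q_b|_K .
\end{equation}
A common zero in $\PP(K)$ of the image of this map is the same as a solution of \eqref{singm}. Since $M$ is smooth, the map has rank at least $k$. Hence the locus of corank $k$ has codimension at least $k$, and $\Delta$ is smooth at points of corank $1$. At points of higher corank the determinant vanishes to order at least $2$. So $X^\circ$ is the smooth locus of $X$, and $X$ is normal and Gorenstein. We have $-K_X=h$ and $h^3=4$ on $X$, so the index is $1$.

Suppose that the Brauer class is zero. Then the generic fiber of $r$ contains a line defined over $\C(X)$. This line meets its conjugate in a point defined over $\C(Q)$, so $r$ has a rational section. Its class in $H^4(M,\ZZ)$ has degree $1$ on a fiber of $r$. But by the Lefschetz theorem every class in $H^4(M,\ZZ)$ comes from $\PP(V)\times Q$, and so has even degree on a quadric in $\PP(V)\times\{a\}$. This is a contradiction.
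\end{proof}

\section{Derived categories}\label{s-der}

We use the same notation for bundles on $\PP(V)$ or $Q$ and for their pullbacks to $M$.

\subsection{The first fibration}

\begin{proposition}\label{first}
There is a fully faithful functor $\Phi:\D^b(Y)\to\D^b(M)$ such that $\Phi(\CO_Y(k))\cong\CS(kH)$ and
$$
\D^b(M)=\langle\Phi(\D^b(Y)),\ p^*\D^b(\PP(V)),\ p^*\D^b(\PP(V))\otimes\CO(h)\rangle .
$$
\end{proposition}
\begin{proof}
The map $p$ is the base change, along $\bq:\PP(V)\to\PP^4$, of the universal hyperplane section $\{\sum a_iz_i=0\}\subset\PP^4\times Q$. Consider the pushforward of $\mathcal{E}nd(\CS)$ from the universal hyperplane section to $\PP^4$. By the Koszul resolution, exceptionality of $\CS$ and \eqref{exts}, it is a sheaf of algebras which is an extension of $\CO(-1)$ by $\CO$. It is therefore the structure sheaf of a double covering $w^2=g(z)$ with $g$ a quadratic form. The form $g$ is $\mathrm{Spin}(5)$-invariant. It is nonzero, since $\CS$ restricts to a smooth quadric surface as $\CO(-1,0)\oplus\CO(0,-1)$. So $g$ is a nonzero multiple of $\sum z_i^2$, and by base change
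$$
\CR:=p_*\mathcal{E}nd(\CS)\cong\pi_*\CO_Y
$$
as sheaves of algebras.

Identify $\D^b(Y)$ with $\D^b(\PP(V),\CR)$ and put $\Phi(F)=p^*F\otimes_{p^*\CR}\CS$. As $Y$ is smooth, every $F$ is perfect over $\CR$, so $\Phi(F)$ is bounded. The right adjoint of $\Phi$ is $G\mapsto p_*(\CS^*\otimes G)$. The unit of adjunction is an isomorphism on $\CR$, hence on every perfect complex. Thus $\Phi$ is fully faithful, and clearly $\Phi(\CO_Y(k))=\CS(kH)$.

On each fiber $Q_x$ of $p$ the bundles $\CS$, $\CS(-h)$ and $\CO(-h)$ are acyclic, and $H^\bullet(\CO_{Q_x})=\C$. So $p^*$ is fully faithful and the three subcategories are semiorthogonal. They are admissible because all varieties involved are smooth and projective.

Let $G$ be right orthogonal to all three. By base change $G|_{Q_x}$ is right orthogonal to $\CS$, $\CO$ and $\CO(h)$. By \eqref{dq} its pushforward to $Q$ lies in $\langle\CO(-h)\rangle$. This pushforward is supported on a surface, so it is zero. As $x$ is arbitrary, $G=0$.
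\end{proof}

\begin{corollary}\label{descr}
The category $\CB_Y$ is equivalent to the full subcategory of objects $G\in\D^b(M)$ such that
$$
r_*G=r_*(G(-H))=0,\qquad H^\bullet(M,G(-2H))=H^\bullet(M,G(-3H))=0 .
$$
\end{corollary}
\begin{proof}
By Proposition~\ref{first} we have
\begin{multline*}
\D^b(M)=\langle\Phi(\CB_Y),\CS,\CS(H),\CO,\CO(H),\CO(2H),\CO(3H),\\
\CO(h),\CO(h+H),\CO(h+2H),\CO(h+3H)\rangle .
\end{multline*}
By adjunction $K_M=-2H-2h$. By Serre duality we may move the last two objects to the far left, where they become $\CO(-h)$ and $\CO(H-h)$. Next we mutate $\Phi(\CB_Y)$ to the left through these two objects. We obtain
\begin{multline*}
\D^b(M)=\langle\CB',\CO(-h),\CO(H-h),\CS,\CS(H),\\
\CO,\CO(H),\CO(2H),\CO(3H),\CO(h),\CO(h+H)\rangle
\end{multline*}
with $\CB'\cong\CB_Y$. The ten exceptional objects consist of the collection \eqref{dq}, its twist by $H$, and the bundles $\CO(2H)$, $\CO(3H)$. Their right orthogonal $\CB'$ is the subcategory in the statement.
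\end{proof}

\subsection{The second fibration}

We have $\Ext^\bullet(\CC_k,F)=H^\bullet(Q,F\otimes_{\CC_0}\CC_{-k})$ for $F\in\D^b(Q,\CC_0)$. Since $\CO(-h)$ and $\CO(-2h)$ are acyclic on $Q$, we have $H^\bullet(\CC_0)=\C$ and $H^\bullet(\CC_{-1})=0$. Hence $(\CC_0,\CC_1)$ is an exceptional pair. We define
$$
\CA_X=\langle\CC_0,\CC_1\rangle^\perp\subset\D^b(Q,\CC_0).
$$

\begin{theorem}\label{equiv}
For every smooth quartic double solid $Y$ and every minimal instanton on it one has $\CA_X\cong\CB_Y$.
\end{theorem}
\begin{proof}
By Theorem~\ref{quadfib} and Corollary~\ref{descr}, the category $\CB_Y$ is equivalent to the category of those $F\in\D^b(Q,\CC_0)$ for which $\Psi(F)(-2H)$ and $\Psi(F)(-3H)$ are acyclic.

Twist \eqref{psi} by $-2H$. On $\PP(V)$ the bundle $\CO(-3H)$ is acyclic and $\CO(-4H)$ is not, so the first condition is equivalent to $H^\bullet(Q,F)=0$. Assume this and twist \eqref{psi} by $-3H$. The second condition is then equivalent to $H^\bullet(Q,F\otimes_{\CC_0}\CC_1)=0$. Thus $\CB_Y\cong\langle\CC_{-1},\CC_0\rangle^\perp$. The autoequivalence $-\otimes_{\CC_0}\CC_1$ takes this category to $\CA_X$.
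\end{proof}

Together with Proposition~\ref{propx} this proves part (1) of Theorem~\ref{main}. A smooth quartic double solid is determined by $\CB_Y$ (see \cite{BP,FLZ}), so we also get the following.

\begin{corollary}
If $X$ and $X'$ arise from $(Y,E)$ and $(Y',E')$, then $\CA_X\cong\CA_{X'}$ if and only if $Y\cong Y'$.
\end{corollary}

\section{Artin--Mumford double quadrics}\label{s-am}

\subsection{Transversality}

Call an arbitrary tuple $\bq$ \textsf{transversal} if the map \eqref{normal} is surjective for all $a\in Q$. This is the condition of Definition~\ref{def-am}. In $\PP(R_2)$ the quadrics of rank $1$ have codimension $6$, and those of rank at most $2$ have codimension $3$ and degree $10$. So a transversal tuple has no points of corank $3$ and exactly $20$ points of corank $2$. Near each of these the determinant is $t_1t_2-t_3^2$ in suitable local coordinates, and $X$ has a node.

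For a transversal tuple \eqref{singm} has no solutions, so $\sum q_i^2$ is smooth by Lemma~\ref{smooth}. By Proposition~\ref{gram}, \emph{every Artin--Mumford double quadric arises from a minimal instanton on a smooth quartic double solid}. In the other direction we need a Bertini theorem with $f$ fixed.

\begin{lemma}\label{planes}
For $\bq$ in a dense open subset of $\CG(f)$, the restrictions of the $q_i$ to every plane in $\PP(V)$ span a space of dimension at least $4$.
\end{lemma}
\begin{proof}
The condition is open. By Lemma~\ref{dim} it suffices to show that the Gram matrices of the tuples violating it form a set of dimension at most $4$.

Suppose it fails for the plane $\{\ell=0\}$, and let $B=\{a\in\C^5\mid \ell\text{ divides }q_a\}$. Two conics always meet, so $\dim B=2$. Then $B$ maps onto $\ell\cdot\langle u,v\rangle$ for independent linear forms $u,v$. We consider the rank of the standard form on $B$.

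\emph{Rank $2$.} After a change of basis
$$
f=c_1^2+c_2^2+c_3^2+\ell^2(u^2+v^2).
$$
Fix $\ell$. A tangent vector to the variety of such expressions satisfies
$$
\sum c_i\dot c_i+\ell^2(u\dot u+v\dot v)=0 .
$$
Modulo $\ell$ the $c_i$ form a regular sequence. After subtracting a vector tangent to the $\mathrm{O}(3)$-orbit we may thus assume that $\ell$ divides each $\dot c_i$. A regular sequence of conics has no linear syzygies, so in fact $\dot c_i=\lambda_i\ell^2$ with $\lambda_i\in\C$. The equation becomes $\sum\lambda_ic_i+u\dot u+v\dot v=0$. On the line $u=v=0$ the $c_i$ have no common zero, so $(\lambda_i)$ lies in a space of dimension at most $1$. If all $\lambda_i$ vanish, then $(\dot u,\dot v)$ is tangent to the $\mathrm{O}(2)$-orbit. The group $\mathrm{O}(3)\times\mathrm{O}(2)$ preserves the Gram matrix. So each plane contributes a set of dimension at most $1$, and all planes together a set of dimension at most $4$.

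\emph{Rank $1$.} Now we can write
$$
f=c_1c_2+\ell u\,c_3+\ell^2v^2 .
$$
The plane section is the union of the conics $c_1$ and $c_2$. A smooth quartic contains finitely many lines and conics. So we may fix $\ell$, and fix $c_1,c_2$ modulo $\ell$. A tangent vector then has $\dot c_1=\ell m_1$, $\dot c_2=\ell m_2$ with $m_i\in R_1$, and
$$
c_2m_1+c_1m_2+c_3\dot u+u\dot c_3+2\ell v\dot v=0 .
$$
The left side is a linear map $\C^{26}\to R_3$.

The form $u$ is not proportional to $\ell$, for otherwise $f$ would be singular at $\ell=c_1=c_2=0$. So $D=\{u=\ell v=0\}$ is a conic, and the image of the map contains the $13$-dimensional space of cubics vanishing on $D$. Two general combinations of $c_1,c_2,c_3$ have no common zero on $D$. As $H^0(\CO_D(-1))=0$, they give an injection $H^0(\CO_D(1))^{\oplus2}\to H^0(\CO_D(3))$. Hence the map has rank at least $19$, and the tangent space has dimension at most $7$.

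We can add multiples of $\ell u$ to $c_1$, $c_2$ and $\ell v$, and rescale $u$, adjusting $c_3$ each time. These four parameters do not change the Gram matrix. So this case contributes a set of dimension at most $3$.

\emph{Rank $0$.} Here $f=c_1^2+\ell(uc_2+vc_3)$. This quartic is singular at $\ell=c_1=uc_2+vc_3=0$, so the case does not occur.
\end{proof}

\begin{theorem}\label{bertini}
For every smooth $f$, a general $\bq\in\CG(f)$ is transversal.
\end{theorem}
\begin{proof}
Let $\CG'\subset\CG(f)$ be the open subset of Lemma~\ref{planes}. It is smooth by Lemma~\ref{dim}. By generic smoothness it suffices to show that the map
$$
\CG'\times Q\to\PP(R_2),\qquad(\bq,a)\mapsto q_a,
$$
is transversal to the stratification by rank. At points of corank $1$ this was shown in the proof of Proposition~\ref{propx}.

So let $q_a=\ell_1\ell_2$, where $\ell_1=\ell_2$ is allowed. Then $K=\ker q_a=\{\ell_1=\ell_2=0\}$. Write $f$ as in \eqref{adapted} and let $I$ be the ideal $(c_1,c_2,c_3,c_4)$. Tangent vectors to $\CG'$ are the solutions of
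$$
c_5\dot c_1+c_1\dot c_5+2(c_2\dot c_2+c_3\dot c_3+c_4\dot c_4)=0 .
$$
Thus $\dot c_1$ can be any element of $T=\{c\in R_2\mid c_5c\in I\}$, and it is enough to show that $T$ surjects onto $S^2K^*$.

Let $\lambda$ be a linear form on $R_2$ vanishing on $T$, $\ell_1R_1$ and $\ell_2R_1$. Multiplication by $c_5$ embeds $R_2/T$ into $R_4/I_4$. So there is a linear form $\Lambda$ on $R_4$ which vanishes on $I_4$ and satisfies $\lambda(c)=\Lambda(c_5c)$.

Consider the form $\Lambda(\ell_2\,\cdot\,)$ on $R_3$. It vanishes on multiples of $\ell_1,c_2,c_3,c_4$ because $\Lambda(I_4)=0$. It vanishes on multiples of $c_5$ because $\lambda(\ell_2R_1)=0$. On the plane $\ell_1=0$ the conics $c_2,\dots,c_5$ have no common zero, and they are independent since $\bq\in\CG'$. By Lemma~\ref{socle} they generate all cubics. Hence $\Lambda(\ell_2R_3)=0$, and by symmetry $\Lambda(\ell_1R_3)=0$.

So $\Lambda$ is a form on $S^4K^*$ vanishing on multiples of $c_2,c_3,c_4$. These quadrics have no common zero on $\PP(K)$, since such a zero would be a singular point of $f$. As $\dim K\le3$, Lemma~\ref{socle} gives $\Lambda=0$. Hence $\lambda=0$.
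\end{proof}

This proves part (2) of Theorem~\ref{main}.

\subsection{Cohomology}

In the rest of this section $\bq$ is transversal. Let $D_1,\dots,D_{20}\subset\TX$ be the exceptional quadrics, so that $X^\circ=\TX\setminus\bigcup D_i$. Nodes are rational singularities, so $H^{>0}(\CO_{\TX})=H^{>0}(\CO_Q\oplus\CO_Q(-2h))=0$. Since the classes of the $D_i$ are independent, it follows that $H^1(X^\circ,\ZZ)=0$.

We treat both fibrations at once. Let $g:M^\circ\to B^\circ$ be either $p$, or the restriction of $r$ over the complement of the $20$ points of corank $2$. Let $\nu:Z^\circ\to B^\circ$ be its discriminant covering, $\TZ$ the smooth compactification, and $\xi$ the relative hyperplane class. That is,
$$
(Z^\circ,\TZ,\xi)=(Y,Y,h)\qquad\text{or}\qquad(Z^\circ,\TZ,\xi)=(X^\circ,\TX,H).
$$
In both cases $M\setminus M^\circ$ has dimension at most $2$.

\begin{lemma}\label{betti}
We have $b_5(M)=b_3(Y)=b_3(\TX)=20$. The threefold $X$ is $\QQ$-factorial of Picard number $1$.
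\end{lemma}
\begin{proof}
The classes $1,\xi,\xi^2$ give a morphism $\QQ\oplus\QQ[-2]\oplus\QQ[-4]\to g_*\QQ$. Multiplying by $\xi^2,\xi,1$ and integrating over the fibers gives a morphism back. The composition is triangular with $2$ on the diagonal, so the first morphism is a split injection. Taking degrees on lines identifies the second cohomology sheaf of $g_*\QQ$ with $\nu_*\QQ$. Hence the complementary summand is $(\nu_*\QQ)^-[-2]$, where the minus denotes the anti-invariant part. With rational coefficients we get
$$
H^k(M^\circ)\cong H^k(B^\circ)\oplus H^{k-2}(B^\circ)\oplus H^{k-4}(B^\circ)\oplus H^{k-2}(Z^\circ)^- .
$$
For $g=p$ and $k=5$ this gives $b_5(M)=b_3(Y)$, and $b_3(Y)=20$ is classical.

For the other fibration take $k=4$. By the Lefschetz theorem $H^4(M^\circ)=H^4(M)=\QQ^3$, so $H^2(X^\circ)^-=0$ and $b_2(X^\circ)=1$. Hence $\Pic\TX=H^2(\TX,\ZZ)$ has rank $21$, and the class group of $X$ has rank $1$.

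A smooth double quadric of degree $4$ has Euler characteristic $-56$. Passing to $\TX$ replaces $20$ vanishing $3$-spheres by quadric surfaces, so $e(\TX)=-56+80=24$. Therefore $b_3(\TX)=2+42-24=20$.
\end{proof}

\begin{theorem}\label{hodge}
For both fibrations there is an isomorphism of Hodge structures
$$
H^5(M,\ZZ)(1)/\tors\cong H^3(\TZ,\ZZ)/\tors
$$
which changes the sign of the intersection form. In particular, the intermediate Jacobians of $\TX$ and $Y$ are isomorphic as principally polarized abelian varieties.
\end{theorem}
\begin{proof}
Let $\mu:F\to Z^\circ$ be the relative scheme of lines of $g$. It is a smooth $\PP^1$-fibration. Let $\kappa:\PP_F(\CW)\to F$ be the universal line and $\rho:\PP_F(\CW)\to M^\circ$ the evaluation map, which is proper of degree $2$. The Pl\"ucker class $\sigma=c_1(\CW^*)$ has degree $2$ on the fibers of $\mu$. Put $\psi=\kappa_*\rho^*$.

Since $H^1(Z^\circ,\ZZ)=0$, the Gysin sequence shows that $\mu^*:H^3(Z^\circ,\ZZ)\to H^3(F,\ZZ)$ is surjective. Its kernel is torsion because $\mu_*(\sigma\,\mu^*(-))=2$. So for $b\in H^5(M,\ZZ)$ we have $\psi(b)=\mu^*\beta$ with $\beta\in H^3(Z^\circ,\ZZ)$ unique up to torsion. The map $b\mapsto\beta$ is a morphism of mixed Hodge structures from $H^5(M)(1)$. When $\TZ=\TX$ we have an exact sequence
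$$
0\to H^3(\TX,\ZZ)\to H^3(X^\circ,\ZZ)\to\bigoplus H^2(D_i,\ZZ)(-1).
$$
Its last term is torsion free of weight $4$, while $H^5(M)(1)$ has weight $3$. So in both cases $\beta\in H^3(\TZ,\ZZ)$.

We now compare the intersection forms, using rational coefficients. Write $\rho^*b=\xi\,\kappa^*\psi(b)+\kappa^*b'$. By the Lefschetz theorem $H^7(M)=0$, so $\xi b=0$. The relation $\xi^2=\sigma\xi-c_2(\CW^*)$ then gives $b'=-\sigma\psi(b)$, that is,
$$
\rho^*b=(\xi-\sigma)\,\kappa^*\mu^*\beta .
$$
Let $a\in H^5(M)$ be another class, with image $\alpha\in H^3(\TZ)$. Since $\dim(M\setminus M^\circ)\le2$, it lifts to a compactly supported class $a_c\in H^5_c(M^\circ)$, and $H^7_c(M^\circ)=H^7(M)=0$. So $\xi a_c=0$ as well, and
$$
2\,a\cdot b=\int\rho^*a_c\cdot\rho^*b=-\int_F\sigma\,\psi(a_c)\cdot\mu^*\beta=-\int_{Z^\circ}\mu_*(\sigma\psi(a_c))\cdot\beta .
$$
The class $\mu_*(\sigma\psi(a_c))\in H^3_c(Z^\circ)$ maps to $2\alpha$ in $H^3(Z^\circ)$. As $H^3(\TZ)\to H^3(Z^\circ)$ is injective, it also maps to $2\alpha$ in $H^3(\TZ)$. We conclude that $a\cdot b=-\alpha\cdot\beta$.

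Both lattices are unimodular by Poincar\'e duality and have rank $20$ by Lemma~\ref{betti}. Hence the map is an isomorphism.
\end{proof}

This proves part (3) of Theorem~\ref{main}.

\subsection{Birational types}

\begin{lemma}\label{finite}
For fixed $f$, only finitely many points of $G(f)$ give a threefold isomorphic to a given Artin--Mumford double quadric $X$.
\end{lemma}
\begin{proof}
The covering $X\to Q$ is the anticanonical map, so $X$ determines $(Q,\Delta)$. A tuple $\bq$ with discriminant $\Delta$ gives an exact sequence
$$
0\to V\otimes\CO_Q(-h)\xrightarrow{\ q_a\ }V^*\otimes\CO_Q\to\CK\to0 .
$$
The sheaf $\CK$ is Cohen--Macaulay on $\Delta$, so it is determined by its restriction to the smooth locus $\Delta^\circ$. There it is a line bundle, and the adjugate matrix gives $\CK^2\cong\CO(3h)$. The $2$-torsion of $\Pic\Delta^\circ$ is a quotient of the finite group $H^1(\Delta^\circ,\ZZ/2)$. So there are finitely many possibilities for $\CK$.

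The sequence is recovered from the evaluation map of $H^0(\CK)=V^*$. Hence two tuples with the same $\CK$ satisfy $q'_a=Sq_aT$ for constant invertible matrices $S$ and $T$. By symmetry $U=(T^t)^{-1}S$ satisfies $Uq_a=q_aU^t$. If $W$ is a square root of $U$ which is a polynomial in $U$, then $q'_a=(T^tW)\,q_a\,(T^tW)^t$.

Thus $X$ comes from finitely many tuples up to $\mathrm{GL}(V)\times\mathrm{O}(5)$. Since the stabilizer of $f$ in $\mathrm{GL}(V)$ is finite, each orbit gives finitely many points of $G(f)$.
\end{proof}

\begin{proof}[Proof of part (4) of Theorem~\ref{main}]
By Lemma~\ref{dim} and Theorem~\ref{bertini}, the family is parameterized by a dense subset of the fivefold $G(f)$ containing a dense open subset. Shramov \cite{Sh} proved that a nodal $\QQ$-factorial double covering of a smooth quadric threefold branched in a quartic section is birationally rigid. In particular, two such threefolds are birational only if they are isomorphic. This applies to our threefolds by Lemma~\ref{betti}, so the finiteness claim follows from Lemma~\ref{finite}.

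The nonzero class in $\Br(X^\circ)$ from Proposition~\ref{propx} extends to $\TX$, since its residues lie in the groups $H^1(D_i,\QQ/\ZZ)=0$. So $\Br(\TX)\ne0$. On the other hand $\Br(Y)=0$, because $H^2(\CO_Y)=0$ and $H^3(Y,\ZZ)$ is torsion free. The Brauer group is a stable birational invariant of smooth projective varieties, so $X$ and $Y$ are not stably birational.
\end{proof}

\section{Further remarks}\label{s-further}

\subsection{Genus one fibrations}

For a cubic threefold the equivalence of \cite{K03} comes from a flop between $\PP^1$-bundles over the two threefolds. By Theorem~\ref{main}(4), no projectivizations of vector bundles on $Y$ and on an Artin--Mumford partner $X$ can be birational. Instead there is a pair of genus one fibrations.

Use the notation of Proposition~\ref{gram}. Lines on $Q$ are parameterized by $\PP(N)$: a section $s\in N$ corresponds to the pencil of quadrics $\varphi(s,t)$ with $\omega(s,t)=0$. The zero locus of $s$ projects isomorphically onto the base curve $C_s$ of this pencil. These curves are the fibers of the map to $\PP(N)$ from the $\PP^1$-bundle $\{(y,s)\mid s(y)=0\}$ over $Y$. The $\PP^1$-bundle $\PP_X(\CS)$ also maps to $\PP(N)$. Its general fiber is the double covering of the pencil branched in the four cones, which is classically identified with $\Pic^2(C_s)$.

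\subsection{What remains open}

We have not proved that $G(f)$ is irreducible, and we have no analogue of Theorem~\ref{main} for $d=1$. Our results also say nothing about the conjectures of \cite{K12} on jumping lines, the first of which was recently disproved for $d=5$ by Sun \cite{Sun}.

\end{document}
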